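\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\DeclareMathOperator{\wri}{wr}

\title[Cobordism distance of torus knots]{Cobordism distance and relative minimal genus of torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the smooth cobordism distance between torus knots $T(p,q)$ and $T(r,s)$ for large $s$. For $p<2r$ we compute it exactly and show that it equals the bound coming from Heegaard--Floer theory. For arbitrary $p$ we show that it exceeds this bound by at most $pq/(r-1)^2$. The same construction gives the relative minimal genus of every positive torus knot in $S^2\times S^2$ in all but finitely many classes $(a,b)$ with $a,b>0$.
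\end{abstract}
\maketitle

\section{Introduction}
Let $J$ and $K$ be knots in $S^3$. Their \emph{cobordism distance} $d(J,K)$ is the least genus of a smooth, connected, oriented cobordism between them in $S^3\times[0,1]$. Throughout, $J=T(p,q)$ and $K=T(r,s)$ are positive torus knots with $2\le p<q$ and $2\le r<s$, and $g_J$, $g_K$ are their genera.

Kronheimer and Mrowka \cite{KM} showed that the distance from $J$ to the unknot is $g_J$. The distance between two torus knots is not known in general. Baader estimated it up to a constant factor in \cite{Ba}. Feller computed it for $p+r\le6$ in \cite{Fe}, the braid indices $2$ and $6$ were treated in \cite{BFLZ}, and the asymptotics for $r=2$ were studied in \cite{BF}. Feller and Park \cite{FP} listed the pairs at distance one, leaving one pair undecided. For the locally flat version of the problem see \cite{BLMT}.

Lower bounds are available for all braid indices. Feller and Krcatovich \cite{FK} derived them from the $\Upsilon$--invariant. Bodn\'ar, Celoria and Golla \cite{BCG} expressed the invariant $\nu^+(K\#-J)$ of Hom and Wu \cite{HW} in terms of semigroups, and found a three-parameter family of pairs on which it is sharp. If $p>r$, these bounds say that $d(J,K)>g_K-g_J$, however large $s$ is. The difficulty is to construct cobordisms that match them.

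In the present article we construct such cobordisms. Let $w_1,\ldots,w_n$ be the multiplicity sequence of the singularity $x^p=y^q$ (see Section~\ref{ss:mult}), write $x_+=\max(x,0)$, and set
\[e_r=\sum_{i=1}^n\sum_{k\ge1}(w_i-kr)_+.\]
Our first result is an exact formula.

\begin{theorem}\label{thm:exact}
Suppose that $r<p<2r$ and let $j=\lceil (p-r)/(2r-p)\rceil$. If $s\ge(j+2)q+5r$, then
\[d(J,K)=\nu^+(K\#-J)=g_K-g_J+e_r.\]
Here $e_r=m(p-r)+(c-r)_+$, where $q=mp+c$ and $0<c<p$.
\end{theorem}

Notice that for $p\le 3r/2$ the condition reads $s\ge3q+5r$. If $p\le r$ and $q\le s$, then $e_r=0$ and the formula is well known: a braid word for $K$ is obtained from one for $J$ by stabilising and inserting generators.

Our second result makes no assumption on the braid indices.

\begin{theorem}\label{thm:general}
If $s\ge pq+2(p+q)$, then
\[g_K-g_J+e_r\le\nu^+(K\#-J)\le d(J,K)\le g_K-g_J+e_{r-1}.\]
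In particular, $d(J,K)$ exceeds $\nu^+(K\#-J)$ by at most $pq/(r-1)^2$.
\end{theorem}

For a given $J$ this covers all but finitely many $K$. When $p$, $q$ and $r<p$ grow in fixed proportions, $e_r$ grows linearly, while the error stays bounded. We do not determine the exact distance for $p\ge2r$, and we do not treat pairs for which $s$ is below the stated bounds.

In $S^2\times S^2$ there is no error term. Let $G_J(a,b)$ be the least genus of a closed, connected, oriented surface in the class $(a,b)$ that is smoothly embedded away from one point, at which it is a cone on $J$. Relative minimal genus problems of this kind are studied in \cite{MMP,MMRS}. Without the cone point the answer is $(a-1)(b-1)$; see \cite{Ru}.

\begin{theorem}\label{thm:closed}
If $b\ge1$ and $a\ge e_b+b\lceil(p+q)/b\rceil$, then
\[G_J(a,b)=(a-1)(b-1)-g_J+e_b.\]
\end{theorem}

For $b\ge p+q$ the condition is just $a\ge b$. As $G_J$ is symmetric in $a$ and $b$, only finitely many classes with $a,b>0$ are left out.

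\subsection{Structure}
Section~\ref{s:gen} contains the notation and the lower bound. In Section~\ref{s:exact} we prove Theorem~\ref{thm:exact} by a computation in the braid group. The main construction is in Section~\ref{s:model}, where $J$ is turned into a closed braid on a prescribed number of strands together with copies of its axis. Theorems~\ref{thm:general} and~\ref{thm:closed} are deduced in Section~\ref{s:proofs}, and Section~\ref{s:ex} gives examples.

\section{Generalities}\label{s:gen}
\subsection{Multiplicity sequences}\label{ss:mult}
By the Euclidean algorithm, every pair of coprime positive integers is obtained from $(1,0)$ by steps
\begin{equation}\label{eq:steps}
(w,v)\mapsto(w,w+v)\qquad\text{and}\qquad(w,v)\mapsto(v,w).
\end{equation}
We record $w>0$ at each step of the first kind. For the pair $(p,q)$ the recorded numbers $w_i$ are the multiplicities of $x^p=y^q$ at the successive centres of its minimal embedded resolution. By induction,
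\begin{equation}\label{eq:sums}
\sum w_i=p+q-1,\qquad\sum w_i^2=pq,\qquad\sum w_i(w_i-1)=2g_J.
\end{equation}
For $\rho\ge1$ and $w=k\rho+t$ with $0\le t<\rho$ we put
\begin{equation}\label{eq:phi}
\varphi_\rho(w)=\sum_{l\ge1}(w-l\rho)_+=kt+\rho\binom k2=\frac{w^2-\rho w+t(\rho-t)}{2\rho}.
\end{equation}
Then $e_\rho=\sum\varphi_\rho(w_i)$, and
\begin{equation}\label{eq:esize}
\frac{pq}{2\rho}-\frac{p+q}2<e_\rho\le\frac{pq}{2\rho}.
\end{equation}

\subsection{Semigroups and the lower bound}
Let $0=\Gamma_J(0)<\Gamma_J(1)<\cdots$ be the elements of the semigroup generated by $p$ and $q$, and define $\Gamma_K$ likewise. By \cite{HW} and \cite[Theorem 1.1]{BCG},
\begin{equation}\label{eq:BCG}
d(J,K)\ge\nu^+(K\#-J)=\Bigl(g_K-g_J+\max_{N\ge0}\bigl(\Gamma_J(N)-\Gamma_K(N)\bigr)\Bigr)_+.
\end{equation}
The resulting bound on $d(J,K)$ below also follows from the value of $\Upsilon$ at $2/r$, as in \cite{FK}. We include a short proof.

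\begin{lemma}\label{lem:lower}
We have $\nu^+(K\#-J)\ge g_K-g_J+e_r$.
\end{lemma}
\begin{proof}
Given integers $k_i\ge0$, set $M=\sum k_iw_i$ and $N=\sum\binom{k_i+1}2$. We claim that at most $N$ pairs $(x,y)\in\Z_{\ge0}^2$ satisfy $xp+yq<M$. This is clear for $(1,0)$, where $M=0$, and we follow the steps \eqref{eq:steps}. Among the solutions of $xw+y(w+v)<M+kw$, at most $\binom{k+1}2$ have $x+y<k$. The map $(x,y)\mapsto(x+y-k,y)$ sends the others injectively to solutions of $xw+yv<M$. The claim follows.

Hence $\Gamma_J(N)\ge M$, whereas $\Gamma_K(N)\le rN$. For $k_i=\lfloor w_i/r\rfloor$ we have $M-rN=e_r$, and we apply \eqref{eq:BCG}.
\end{proof}

\subsection{Braids and saddle moves}
A \emph{saddle} is an oriented band move. Two knots related by isotopies and $2g$ saddles are joined by a connected cobordism of genus $g$.

Braids are read upwards, and in $\sigma_i$ the strand moving to the right is in front. We regard $B_k\subset B_l$ as the braids on the first $k$ strands. The exponent sum of $\beta$ is denoted $\wri\beta$. We write $\beta\le\beta'$ if $\beta^{-1}\beta'$ is a product of conjugates of the $\sigma_i$. This order is invariant under multiplication on both sides. If $\beta\le\beta'$, then the closures are related by $\wri\beta'-\wri\beta$ saddles.

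Let $\delta_l=\sigma_1\cdots\sigma_{l-1}$ and let $\Delta_l$ be the half twist, so that $\Delta_l^2=\delta_l^l$. Let $X_{k,l}\in B_{k+l}$ be the braid in which the first $k$ strands pass, in parallel, in front of the last $l$ strands. Its closure is $T(k,l)$. Writing $\otimes$ for juxtaposition, we have the standard identities
\begin{equation}\label{eq:ids}
\Delta_{k+l}=(\Delta_k\otimes\Delta_l)X_{k,l}=X_{k,l}(\Delta_l\otimes\Delta_k),\qquad\delta_{k+l}^k=\Delta_k^2X_{k,l}.
\end{equation}

\begin{lemma}\label{lem:delete}
We have $\Delta_t^2\le X_{t,t}$, and the exponent sums differ by $t$.
\end{lemma}
\begin{proof}
Put $\varepsilon_i=\sigma_{t+i-2}\cdots\sigma_i$ and $D_i=\sigma_{t+i-1}\varepsilon_i$. Then $X_{t,t}=D_1\cdots D_t$ and $D_{i-1}\varepsilon_i=\varepsilon_{i-1}D_{i-1}$. Hence
\[D_1\cdots D_i\ge D_1\cdots D_{i-1}\varepsilon_i=\varepsilon_1D_1\cdots D_{i-1}.\]
By induction $X_{t,t}\ge\varepsilon_1^t=\Delta_t^2$.
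\end{proof}

A \emph{tube} is a solid cylinder that meets a link in parallel, coherently oriented strands. Its meridians are always oriented so as to link these strands positively.

\begin{lemma}\label{lem:hook}
If a strand goes once around a tube in the positive direction, then one saddle removes this turn and creates a new component, which is a meridian of the tube. In particular, if a strand crosses positively in front of a tube, then one saddle moves it behind the tube and creates a meridian.
\end{lemma}
\begin{proof}
Pull the turn tight. It becomes a meridian joined to the straightened strand by two adjacent, oppositely oriented arcs. The saddle cuts across these arcs.
\end{proof}

\section{The distance for $p<2r$}\label{s:exact}
In this section $r<p<2r$. We put
\[t=p-r,\qquad\Delta=\Delta_p,\qquad X=1_{r-t}\otimes X_{t,t},\qquad f=\Delta_r,\qquad f'=\Delta_{r-t}^{-1}\Delta_r.\]
Then $f,f'\in B_r$ and $f'\le\Delta_r$. By \eqref{eq:ids} we have $\Delta=fXf'$. As $\Delta^2$ is central, $\Delta^2=Xf'\Delta f$, and so
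\begin{equation}\label{eq:key}
\Delta^2X^{-1}=f'\Delta f.
\end{equation}

\subsection{Removing a full twist}
The next lemma is where we need $t<r$.

\begin{lemma}\label{lem:switch}
There is a braid $Z\in B_r$ with $\wri Z=2t^2$ and $Z\le\Delta_r^{2j}$ such that $2t$ saddles change a factor $X$ of a closed braid into $X^{-1}Z$.
\end{lemma}
\begin{proof}
Enclose the $t$ back strands of $X$ in a tube, and move the $t$ front strands behind it by Lemma~\ref{lem:hook}. This takes $t$ saddles and gives $X^{-1}$ together with $t$ meridians. Slide the meridians to just above the crossing, where the tube contains the strands $r-t+1,\ldots,r$.

The braid $X_{r-t,t}X_{t,r-t}\le\Delta_r^2$ is a product $A_1\cdots A_{r-t}$, where in each $A_i$ one of the first $r-t$ strands goes once around this tube. We have $A_i\ge1$ and $\wri A_i=2t$. Since $j=\lceil t/(r-t)\rceil$, we can let $Z$ be the product of the first $t$ factors of $(A_1\cdots A_{r-t})^j$. Lemma~\ref{lem:hook}, read backwards, exchanges the $t$ meridians for $Z$ with $t$ more saddles.
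\end{proof}

\begin{lemma}\label{lem:twist}
Let $i\ge1$ and let $h\in B_r$ satisfy $h\le\Delta_r^l$. Then $2t$ saddles change the closure of $\Delta^{2i+1}h$ into the closure of a braid $\Delta^{2i-1}h'$ with the same exponent sum, where $h'\in B_r$ and $h'\le\Delta_r^{l+2j+4}$.
\end{lemma}
\begin{proof}
Write $\Delta^3=f\Delta^2Xf'$. Lemma~\ref{lem:switch} and \eqref{eq:key} change this into $ff'\Delta fZf'$ and preserve the exponent sum. After conjugation we obtain $\Delta^{2i-1}h'$ with $h'=fZf'hff'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
The multiplicity $p$ occurs $m$ times and is followed by $c$. If $c>r$, then $c$ occurs once and is followed by $p-c<r$. Hence $e_r=mt+t'$, where $t'=(c-r)_+$. By \eqref{eq:BCG} and Lemma~\ref{lem:lower}, it remains to join $J$ to $K$ by $2(g_K-g_J+e_r)$ saddles.

\smallskip
\emph{Step 1.} The knot $J$ is the closure of $\delta_p^q=\Delta^{2m}\Delta_c^2X_{c,p-c}$. If $c\le r$, put $h=\Delta_c^2\in B_r$ and increase $X_{c,p-c}$ to $\Delta$.

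If $c>r$, write $\Delta_c=fX'f''$ as above, with $X'=1_{r-t'}\otimes X_{t',t'}$ and $f''=\Delta_{r-t'}^{-1}\Delta_r$. Since $\Delta_c^2$ is central in $B_c$, it equals $f''fX'f''fX'$. By Lemma~\ref{lem:delete} we can decrease the first $X'$ to $T=1_{r-t'}\otimes\Delta_{t'}^2\in B_r$ with $t'$ saddles. Put $h=f''fTf''f$. The remaining factor satisfies $X'X_{c,p-c}\le\Delta_cX_{c,p-c}\le\Delta$, and we increase it to $\Delta$.

In both cases we reach the closure of $\Delta^{2m+1}h$ with $h\in B_r$ and $h\le\Delta_r^6$.

\smallskip
\emph{Step 2.} We apply Lemma~\ref{lem:twist} $m$ times and reach the closure of $\Delta h'=fXf'h'$, where $h'\in B_r$ and $h'\le\Delta_r^{6+m(2j+4)}$.

\smallskip
\emph{Step 3.} The last $t$ strands now occur only in $X$, where they form a kink in a band of $t$ parallel strands. Pulling the kink tight replaces $X$ by a full twist on the strands $r-t+1,\ldots,r$. The result is an $r$--braid that is at most
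\[\Delta_r^{10+m(2j+4)}=\delta_r^{5r+mr(j+2)}\le\delta_r^s,\]
since $mr<q$. We increase it to $\delta_r^s$.

\smallskip
To count the saddles, consider the exponent sum minus the number of strands. It is $2g_J-1$ at the start and $2g_K-1$ at the end, and pulling the kink tight does not change it. The $t'$ decreasing saddles of Step~1 lower it by $t'$. The $2mt$ saddles of Step~2 leave it unchanged. Every other saddle raises it by one. The total is therefore $2(g_K-g_J)+2t'+2mt$, as required.\qed

\section{From a torus knot to a braid with meridians}\label{s:model}
Fix $\rho\ge1$ and write $\delta=\delta_\rho$. For $\beta\in B_\rho$ and $P\ge0$, let $L(\beta,P)$ be the closure of $\beta$ in an unknotted solid torus $V$, together with $P$ meridians of $V$. The goal of this section is the following result.

\begin{proposition}\label{prop:main}
Let $P=e_\rho$. There is a braid $\beta\in B_\rho$ with $\beta\le\delta^{2(p+q)}$ such that $J$ and $L(\beta,P)$ are related by exactly
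\begin{equation}\label{eq:count}
\wri\beta-(\rho-1)+(2\rho+1)P-2g_J
\end{equation}
saddles.
\end{proposition}

We build $J$ by local operations that follow \eqref{eq:steps}. We then show that, at the cost of some saddles, each of them preserves the class of links $L(\beta,P)$.

\subsection{Marked links and curls}
A \emph{marked link} is an oriented link $L$ together with a disc $W$, which $L$ meets transversally and always in the same direction, and an oriented arc dividing $W$ into two halves. The arc misses $L$. Marked links are considered up to ambient isotopy, and saddles are performed away from $W$.

Near $W$ we use coordinates $(x,u,z)$ in which $W=[-1,1]\times[-2,2]\times\{0\}$. The dividing arc is $\{x=0\}$, oriented by increasing $u$, and $L$ runs vertically upwards. We draw diagrams in the $(x,z)$--plane, and points with larger $u$ are in front. This fixes the orientation of the coordinates, and so the \emph{left} and the \emph{right} half of $W$. We need two operations.

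\begin{itemize}
\item The \emph{flip} $\iota$ reverses the orientation of $L$. The new coordinates are $(-x,u,-z)$, so the two halves are exchanged.
\item The \emph{curl} $\lambda$ puts a kink into the vertical band $-1<x<0$ of the $(x,z)$--plane. Above $W$ the band turns left and descends in the region $x<-2$. It then rises through the segment $-2<x<-1$, $z=0$, crosses itself once, and returns to its old position. The strands through the left half follow the band and keep their $u$--coordinates, except that at the crossing the later branch is pulled in front of the whole earlier branch. The disc is extended to $[-2,1]\times[-2,2]\times\{0\}$, and the new dividing arc is $\{x=-1\}$.
\end{itemize}

The curl does not depend on the coordinates, because any braiding of the strands slides along the band. Both operations take place near $W$, apart from the change of orientation. Thus if two marked links are related by $N$ saddles, then so are their flips and their curls.

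Let $M(w,v)$ be the closure of $X_{w,v}$, marked by a cross-section of the braid just below $X_{w,v}$, with the first $w$ strands in the left half.

\begin{lemma}\label{lem:M}
We have $\lambda M(w,v)=M(w,w+v)$ and $\iota M(w,v)=M(v,w)$.
\end{lemma}
\begin{proof}
The curl adds $w$ strands on the left and gives the braid
\[(X_{w,w}\otimes1_v)(1_w\otimes X_{w,v})=X_{w,w+v}.\]
The diagram of $X_{w,v}$ is invariant under a half turn of the plane. So $\iota M(w,v)$ is the closure of $X_{w,v}$ with the first $v$ strands in the left half. By \eqref{eq:ids}, the braids $X_{w,v}$ and $X_{v,w}$ are conjugate by $\Delta_v\otimes\Delta_w$. This conjugation moves the points of $L\cap W$ within their halves, so it does not change the marked link.
\end{proof}

\subsection{Ramps}
Consider $L(\beta,P)$ and a cylinder $C=D^2\times[-1,1]\subset V$ in which the braid is trivial. Near $\partial D^2\times[-1,1]$ take an angular coordinate $x\in\R/\rho\Z$, a radial coordinate $u\ge-3$ and the height $z$. We arrange that $V$ is given by $u\le0$ and that the $\rho$ strands are the vertical segments $x\in\frac12+\Z$, $u=-1$. As before, larger $u$ is in front, so we look at $V$ from outside.

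We read $\beta$ starting from $C$, and we identify $\delta$ with the rotation of all strands by one unit in the direction of increasing $x$. A \emph{ramp} is an embedded disc
\[\bigl\{(x\bmod\rho,\,u,\,h(x)):\ -t-\tfrac14\le x\le t'+\tfrac14,\ -2\le u\le0\bigr\}\subset C,\]
where $t,t'\ge0$ are integers and $h$ is non-increasing. It meets the braid in $t+t'$ points, and it may wind around $C$ several times.

\begin{definition}
A \emph{model} is a link $L(\beta,P)$ with a marking $W$ that misses the $P$ meridians and has the following properties.
\begin{itemize}
\item The back part $\{u\le0\}$ of $W$ is a ramp, and the dividing arc meets it along $x=0$.
\item The rest of $W$ meets $V$ in meridian discs. These lie outside $C$, each meets the braid in $\rho$ points, and they miss $\partial W$ and the dividing arc.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:reduce}
In a model we may assume that $t<\rho$, without changing the marked link, $\beta$ or $P$.
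\end{lemma}
\begin{proof}
Suppose that $t\ge\rho$. Shrink $W$ by cutting a thin notch just to the right of the first $\rho$ intersection points of the ramp, from $u=-2$ to slightly beyond $u=0$. The part of the ramp to the left of the notch is now attached to the rest of $W$ only outside $V$. Raise it and make it horizontal.

It then lies in a meridian disc of $C$ and contains all the points in which this disc meets the braid. We can therefore enlarge it, without crossing the link, until it contains the whole meridian disc. Finally, shorten $C$ so that it misses this disc, and reparametrise the left half of $W$. This replaces $t$ by $t-\rho$.
\end{proof}

\subsection{The curl of a model}
The following lemma is the core of the construction.

\begin{lemma}\label{lem:curl}
Consider a model $L(\beta,P)$ with $\beta\le\delta^N$, whose left half meets the link in $w=k\rho+t$ points, where $0\le t<\rho$. Then $\varphi_\rho(w)+t(\rho-1)$ saddles change its curl into a model $L(\beta',P+\varphi_\rho(w))$ with $\beta'\le\delta^{N+2w}$ and
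\[\wri\beta'=\wri\beta+k\rho(\rho-1)+t(t-1)+t(\rho-1).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:reduce}, the left half contains $t$ intersection points on the ramp and $k$ meridian discs. Make the left part of the ramp horizontal, at height $z_0$, and perform the curl in a thin neighbourhood of the left half.

We choose the coordinates in this neighbourhood so that the range of $u$ splits into layers $0,1,\ldots,k$, numbered from back to front. Layer $0$ is $\{u\le0\}$ and lies in $C$. For $l\ge1$, layer $l$ meets $V$ in one tube with $\rho$ strands. The rest of the link does not enter these layers.

\smallskip
\emph{Step 1: separating the layers.} At the crossing of the curl, the later branch of each layer is in front of the earlier branches of all layers. For each pair $i<l$, use Lemma~\ref{lem:hook} to move the strands of the later branch of layer $i$ behind the earlier branch of layer $l$. The latter is a tube of $V$, because $l\ge1$. This takes $kt+\rho\binom k2=\varphi_\rho(w)$ saddles and creates as many meridians, all away from $W$.

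Now each layer contains its own kink. In the layers $1,\ldots,k$ we let $V$ follow the kinks. Then $V$ is still unknotted, and it meets the new left half in $k$ meridian discs. Each of these kinks multiplies the braid by the central element $\Delta_\rho^2$.

\smallskip
\emph{Step 2: straightening layer $0$.} The back part of the new left half is a cross-section of the kinked band. Slide it forwards along the band, past the crossing, until it lies at a height $z_1$ directly above the old left part of the ramp. We damp out this isotopy between layers $0$ and $1$.

The cross-section travels with the later branch. Hence the strip that joins it to the old ramp is drawn across the front of the $t$ strands. This strip rises from the left end of the old ramp to the right end of the new piece, and we may take it to lie in $-\frac12\le u\le0$.

The loop of the kink is now free from $W$. Pull it tight and push the resulting full twist of $t$ consecutive strands above the height $z_1$. Between the heights $z_0$ and $z_1$ the braid is now vertical, and $W$ meets $C$ there only in the strip.

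\smallskip
\emph{Step 3: restoring the ramp.} Between $z_0$ and $z_1$, replace the $\rho$ vertical strands by strands that rotate uniformly by $t$ units in the direction of increasing $x$. This inserts $\delta^t$ and takes $t(\rho-1)$ saddles. They all take place behind the strip, so they miss $W$.

Next apply the ambient isotopy that rotates the horizontal levels back, so that the strands between $z_0$ and $z_1$ become vertical again and $\delta^t$ moves above $z_1$. The level $z_1$ is rotated by $-t$. The new piece therefore meets the strands with $-2t<x<-t$. The strip now lies in the gap around $x=-t$, where it can be widened again to $-2\le u\le0$. After a small isotopy, the new piece, the strip and the old ramp form a single ramp, and the new dividing arc lies in the strip. We shift $x$ by $t$, which conjugates the braid by a power of $\delta$, and shorten $C$ so that it misses the inserted braids. This gives a model.

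\smallskip
We have inserted $k$ full twists of all strands, one full twist of $t$ consecutive strands, and $\delta^t$. This gives $\wri\beta'$. By \eqref{eq:ids} these factors are at most $\delta^{k\rho}$, $\delta^t$ and $\delta^t$, respectively. Hence $\beta'\le\delta^{N+k\rho+2t}\le\delta^{N+2w}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
The marked link $M(1,0)$ is an unknot with a meridian disc. It is a model with $\beta=\delta$, $P=0$, $t=1$ and $t'=0$.

The flip of a model is a model, because $(x,z)\mapsto(-x,-z)$ takes ramps to ramps. On braids the flip acts as an anti-automorphism that fixes $\delta$ and takes conjugates of generators to conjugates of generators. So it preserves $P$, $\wri\beta$ and any inequality $\beta\le\delta^N$.

Now follow the steps \eqref{eq:steps}, using Lemmas~\ref{lem:M} and~\ref{lem:curl}, and write $w_i=k_i\rho+t_i$ with $0\le t_i<\rho$. We find that $M(p,q)$ is related by
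\[P+(\rho-1)\sum t_i\]
saddles to a model $L(\beta,P)$, where $P=e_\rho$ and $\beta\le\delta^{1+2\sum w_i}\le\delta^{2(p+q)}$. By \eqref{eq:phi},
\[k_i\rho(\rho-1)+t_i(t_i-1)=w_i(w_i-1)-2\rho\varphi_\rho(w_i).\]
Together with \eqref{eq:sums} this gives
\[\wri\beta=(\rho-1)+2g_J-2\rho P+(\rho-1)\sum t_i.\]
Hence the number of saddles equals \eqref{eq:count}.\qed

\section{Absorbing and capping the meridians}\label{s:proofs}
In $S^3\times[0,1]$ we use one extra strand to absorb the meridians of $L(\beta,P)$. In $S^2\times S^2$ they bound discs. This accounts for the difference between Theorems~\ref{thm:general} and~\ref{thm:closed}.

\subsection{Proof of Theorem~\ref{thm:general}}
The first two inequalities are Lemma~\ref{lem:lower} and \eqref{eq:BCG}. If $p\le r$, then $d(J,K)=g_K-g_J$, so assume that $p>r$. Apply Proposition~\ref{prop:main} with $\rho=r-1$. Then $P=e_{r-1}\ge1$.

Let $\Omega=\sigma_\rho\cdots\sigma_1\sigma_1\cdots\sigma_\rho\in B_r$. In the closure of $\beta\Omega^P$ the last strand runs once along $V$ and $P$ times around it. In the solid torus complementary to $V$ this curve is the closure of $\sigma_1\cdots\sigma_{P-1}\in B_P$. Hence $P-1$ saddles join $L(\beta,P)$ to the closure of $\beta\Omega^P$.

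We have $\delta_\rho\le\delta_r$ and $\Omega\le\Delta_r^2$. Moreover $rP\le pq$ by \eqref{eq:esize}. Therefore
\[\beta\Omega^P\le\delta_r^{2(p+q)+rP}\le\delta_r^s,\]
and $s\rho-\wri\beta-2\rho P$ further saddles lead to $K$. Adding \eqref{eq:count}, we have used
\[\rho(s-1)-2g_J+2P=2(g_K-g_J+e_{r-1})\]
saddles. This proves the third inequality.

Finally, put $k_i=\lfloor w_i/(r-1)\rfloor$. Comparing the two sums term by term gives
\[e_{r-1}-e_r\le\sum\binom{k_i+1}2\le\sum k_i^2\le\frac{pq}{(r-1)^2}.\]
\qed

\subsection{Proof of Theorem~\ref{thm:closed}}
We begin with the upper bound. Apply Proposition~\ref{prop:main} with $\rho=b$, so that $P=e_b$. Let $l=\lceil(p+q)/b\rceil$. With $2lb(b-1)-\wri\beta$ more saddles we reach $L(\Delta_b^{4l},P)$. This link consists of $b$ copies of the core of $V$, parallel in the framing $2l$, and $P$ meridians. It is the link at infinity of a curve of type $(P,b)$ in the Hirzebruch surface $X_{2l}$, as described by Borodzik and Moe \cite[Section 4]{BM}.

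Place the cone on $J$ at the centre of $B^4$ and our cobordism in a collar of $\partial B^4$. Attach two--handles along the core of $V$ with framing $2l$ and along a meridian of $V$ with framing $0$, and add a four--handle. The result is $S^2\times S^2$. The two handles give the classes $S+lF$ and $F$, where $S$ and $F$ are the classes of the factors.

Cap the link with $b+P$ disjoint parallel core discs. We obtain a connected surface in the class $a_0F+bS$, where $a_0=P+bl$. By \eqref{eq:count} its Euler characteristic is
\[2b-2lb(b-1)-2bP+2g_J,\]
so its genus is $(a_0-1)(b-1)-g_J+P$. A meridian disc of $V$ together with a further core disc is a sphere in the class $F$ that meets the surface in $b$ positive points. Adding $a-a_0$ parallel such spheres and smoothing the intersections raises the genus by $(a-a_0)(b-1)$. This proves the upper bound.

For the lower bound we combine reflections with the adjunction inequality, as in \cite{LL}. We need the following result of Li and Liu \cite[Theorem E]{LiLiu}. Let $(Y,\omega)$ be a closed symplectic four--manifold with $b_2^+=1$. If a smooth connected surface of genus $g$ represents a class $A$ with $A^2\ge0$ and $A\cdot\omega>0$, then $2g-2\ge A^2+K_Y\cdot A$.

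Take a surface of genus $g$ as in the definition of $G_J(a,b)$. Replace the cone by the curve $x^p=y^q$ and resolve the singularity. We obtain a smooth surface of genus $g$ in the rational surface $Y=(S^2\times S^2)\#n\overline{\mathbb{C}P^2}$, in the class
\[A=aF+bS-\sum w_iE_i.\]
Since $a\ge e_b+p+q$, inequality \eqref{eq:esize} gives $A^2=2ab-pq>0$.

The classes $E_i$ and $F-E_i$ are represented by spheres of square $-1$, so the reflections in them are induced by diffeomorphisms. They fix $F$ and replace $w_i$ by $-w_i$ and by $2b-w_i$, respectively. Let $t_i$ be the remainder of $w_i$ modulo $b$. We can thus move $A$ to a class
\[A'=a'F+bS-\sum w_i'E_i,\qquad w_i'\in\{t_i,b-t_i\}.\]
As $A'^2=A^2>0$ and $A'\cdot F=b>0$, the class $A'$ lies in the forward cone. Hence $A'\cdot\omega>0$ for a K\"ahler form $\omega$. The equality of the squares gives $a'=a-\sum(w_i^2-w_i'^2)/(2b)$. The adjunction inequality now reads
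\[g\ge(a'-1)(b-1)-\sum\binom{w_i'}2=(a-1)(b-1)-\sum\frac{(b-1)w_i^2-t_i(b-t_i)}{2b}.\]
By \eqref{eq:sums} and \eqref{eq:phi}, the right hand side is $(a-1)(b-1)-g_J+e_b$.\qed

\section{Examples}\label{s:ex}
\begin{example}
The knot $T(5,7)$ has genus $12$ and multiplicities $5,2,2,1,1$, so $e_3=2$ and $e_4=1$. For $s$ coprime to the braid index, Theorem~\ref{thm:exact} gives
\begin{align*}
d(T(5,7),T(3,s))&=s-11&&\text{for }s\ge43,\\
d(T(5,7),T(4,s))&=\tfrac32(s-1)-11&&\text{for }s\ge41.
\end{align*}
\end{example}

\begin{example}
Let $J=T(1000,1001)$ and let $s$ be large. For $500<r<1000$ the distance is exactly $g_K-g_J+1000-r$. For $r=300$, Theorem~\ref{thm:general} shows that $d(J,K)-(g_K-g_J)$ lies between $1200$ and $1206$.
\end{example}

\begin{example}
In the range of Theorem~\ref{thm:closed}, the value $(a-1)(b-1)-g_J$ predicted by the genus formula is the minimal genus if and only if $e_b=0$, that is, if and only if $p\le b$. For $J=T(3,4)$ and $b=2$ we get $G_J(a,2)=a-3$ for all $a\ge9$, which is one more than this value.
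\end{example}

\end{document}
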